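# Two Temperatures in the Fluctuation-Dissipation Theorem for Isolated Lattice Bosons after a Quench

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in the thermodynamic limit, the correlation function of the time fluctuations that remain after a quantum quench. We consider trapped hard-core bosons in one dimension, with interactions of any finite range, prepared in a Fock state. A generic perturbation of vanishing norm is added to the final Hamiltonian. Under two explicit conditions, which we verify for a family of interacting quenches, we prove an exact relation between fluctuation and dissipation. It does not hold at the temperature $T$ to which observables thermalize. The relevant temperature is the one that maximizes the expectation value, in the initial state, of the square root of the Gibbs state. The same maximum fixes the size of the fluctuations, which is exponentially larger than the thermal estimate.

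---

The fluctuation-dissipation theorem (FDT) ties the decay of spontaneous fluctuations to the relaxation that follows a weak perturbation [1,2]. For an isolated quantum system after a quench, it can be read in two ways. The first concerns two-time operator correlations in the stationary state. That version follows from the eigenstate thermalization hypothesis (ETH) [3], has been verified numerically [4], and has been proved for most eigenstates of translation-invariant systems [5].

The second version, closer to Onsager's regression hypothesis, concerns the expectation value $O_t=\langle O(t)\rangle$, which keeps fluctuating after it has relaxed. Srednicki argued from the ETH that these fluctuations regress like the Kubo relaxation function at the temperature $T$ set by the energy [6]. Khatami, Pupillo, Srednicki, and Rigol found numerical support for this in dipolar chains of up to 18 sites [7].

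Much less is known about the second version. The variance of $O_t$ obeys general upper bounds [8], and random-matrix models relate it to decay rates [9]. Following an idea that goes back to von Neumann [10], thermalization has been proved under weak generic perturbations [11], including for low-entanglement initial states [12]. To our knowledge, the time dependence of the fluctuations has not been determined for an interacting chain in the thermodynamic limit.

In this Letter, we determine it under such a perturbation, without assuming the ETH. The FDT survives in an exact form, but at a second temperature. The relation proposed in Refs. [6,7] can therefore fail even though the system thermalizes.

We consider hard-core bosons on an open chain,

$$H=-J\sum_{j=1}^{L-1}(b_j^\dagger b_{j+1}+\text{H.c.})+\sum_{0<l-j\le r}V_{l-j}\,n_jn_l+\sum_j v(j/L)\,n_j, \tag{1}$$

with $J\neq0$, a continuous potential $v$, and any fixed range $r$. For $V_m=V/m^3$ and quadratic $v$, this is the model of Ref. [7] with its dipolar tail cut at $r$. The initial state $\phi$ is a Fock state with occupations $n_j^0$, energy $E_{\rm tot}$, and $N$ particles, where $N/L\to\bar n\in(0,1)$.

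Let $\rho_\beta=e^{-\beta H+\nu\hat N}/\Xi$, with $\nu$ chosen so that the mean particle number is $N$. Its energy and entropy are $E(\beta)$ and $S(\beta)$. The temperature $T$ is defined by $E(1/T)=E_{\rm tot}$, and we assume that $1/T\to\beta_0\in(0,\infty)$.

To model a generic final Hamiltonian, we use randomization within energy windows [10,12]. We divide the spectrum of the $N$-particle sector into windows $[w\delta,(w+1)\delta)$. Independently in each window, we replace the eigenvectors by a Haar-random basis of their span, and the eigenvalues by independent uniform points of the window. This changes $H$ by at most $\delta$ in operator norm. The initial state is not randomized. We write $X\to0$ if $\lim_{\delta\to0}\limsup_{L\to\infty}\Pr(|X|>\eta)=0$ for every $\eta>0$.

Let $O$ be a number-conserving observable on a fixed number of adjacent sites, not proportional to the identity. Almost surely, the perturbed levels and gaps are nondegenerate. The infinite-time autocorrelation of $O_t-\overline{O_t}$ is then

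$$F(t)=\sum_{\alpha\ne\alpha'}|c_\alpha|^2|c_{\alpha'}|^2|O_{\alpha\alpha'}|^2e^{i(E_\alpha-E_{\alpha'})t},\qquad C_{\rm Fluc}(t)=\frac{F(t)}{F(0)}, \tag{2}$$

where $c_\alpha$ are the overlaps of $\phi$ with the perturbed eigenstates.

Dissipation is described by thermal correlations of the unperturbed $H$. With $\tilde O=O-\langle O\rangle_\beta$, define

$$g_\beta(s,t)={\rm Tr}\big[\rho_\beta^{1-s}\tilde O(t)\rho_\beta^{s}\tilde O\big],\qquad G_\beta(t)=g_\beta(\tfrac12,t),\qquad K_\beta(t)=\int_0^1g_\beta(s,t)\,ds. \tag{3}$$

The Kubo function is $C_{\rm Diss}(t;\beta)=K_\beta(t)/K_\beta(0)$. In frequency space, $K_\beta$ equals $G_\beta$ times $\sinh(\beta\omega/2)/(\beta\omega/2)$. References [6,7] identify $C_{\rm Fluc}$ with the normalized $G_{\beta_0}$, and hence with $C_{\rm Diss}(t;\beta_0)$ when this factor is close to one.

A heuristic argument shows what goes wrong. If $P(E)$ is the energy distribution of $\phi$, the ETH estimate of Eq. (2) weights each energy by $P(E)^2e^{-S(E)}$. The entropy factor moves the peak of this weight an extensive distance away from $E_{\rm tot}$. The fluctuations thus come from a tail of $P$ that is invisible in time averages.

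To locate that tail, we define

$$Q(\beta)=\langle\phi|\rho_\beta^{1/2}|\phi\rangle^2,\qquad \Gamma(\beta)=\lim_{L\to\infty}\frac{\ln Q(\beta)}{L},\qquad s(\beta)=\lim_{L\to\infty}\frac{S(\beta)}{L}. \tag{4}$$

The limits exist locally uniformly along a subsequence of sizes, to which we restrict. We need two conditions.

**(A) No exact revival.** For each $t_0$ there is a $c>0$ such that, under $H$ and for all large $L$,
$$\sum_j|\langle n_j(t)\rangle-n_j^0|\ge cLt^2\qquad\text{for }|t|\le t_0.$$

**(B) The spectral edges do not dominate.** There are $\beta_-<0<\beta_+$ such that
$$\Gamma(\beta_\pm)+s(\beta_\pm)<\Gamma_*\equiv\max_{[\beta_-,\beta_+]}\Gamma.$$

Let $\mathcal M$ be the set on which this maximum is attained.

**Theorem.** *Assume (A) and (B).*

1. *The system thermalizes: $\overline{O_t}-\langle O\rangle_{\beta_0}\to0$.*
2. *The variance obeys $L^{-1}\ln F(0)-\Gamma_*\to0$, and $\Gamma_*>-s(\beta_0)$.*
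3. *If $\mathcal M=\{\beta_*\}$, then for every $t_0$,*
$$\sup_{|t|\le t_0}\left|C_{\rm Fluc}(t)-\frac{G_{\beta_*}(t)}{G_{\beta_*}(0)}\right|\to0. \tag{5}$$
*In general, Eq. (5) holds with $G_{\beta_*}$ replaced by $\int G_\beta\,m(d\beta)$. The probability measure $m$ is nonrandom, is independent of $O$, and concentrates on $\mathcal M$ as $L\to\infty$.*
4. *No point of $[0,\beta_0]$ belongs to $\mathcal M$.*

The Fourier transform of $\cosh^{-2}(\pi t/\beta)$ is proportional to $\omega/\sinh(\beta\omega/2)$. Equation (5) therefore gives the limiting FDT

$$C_{\rm Fluc}(t)\propto\int_{-\infty}^{\infty}dt'\,\frac{C_{\rm Diss}(t-t';\beta_*)}{\cosh^2(\pi t'/\beta_*)}. \tag{6}$$

It requires neither high temperature nor a narrow spectral function.

The two temperatures solve different variational problems. The first maximizes $\langle\phi|\ln\rho_\beta|\phi\rangle$, and the second maximizes $\langle\phi|\rho_\beta^{1/2}|\phi\rangle$. For orientation, linearizing the stationarity condition gives the estimate $\beta_*\approx\beta_0/(1-\Delta^2/2\Delta_{\rm th}^2)$. Here $\Delta^2$ is the energy variance of $\phi$, and $\Delta_{\rm th}^2=-E'(\beta_0)$. Both are extensive, so the shift does not vanish with system size. If they are equal, the estimated fluctuation temperature is $T/2$.

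The conditions can be checked, and the shift has observable consequences.

**Corollary.** *Let $v=0$ and $V_1\ne0$. Let $\phi$ be a typical configuration of the $J=0$ lattice gas at a positive temperature. For every sufficiently small $J\neq0$, conditions (A) and (B) hold and $\mathcal M\subset(\beta_0,\infty)$. Moreover, there is a local observable for which $C_{\rm Fluc}(t)-C_{\rm Diss}(t;\beta_0)$ does not tend to zero. The same is true with $G_{\beta_0}(t)/G_{\beta_0}(0)$ in place of $C_{\rm Diss}(t;\beta_0)$.*

Shifted saddle points are known from Rényi entropies [13,14], and a doubled inverse temperature appears in the sampling error of thermal pure states [15]. A smooth large-deviation form for $|c_\alpha|^2$ was postulated in Ref. [16]. The main difficulty here is to prove such smoothness, in windows of fixed width and far into the tail of $P$. Berry–Esseen bounds [17] do not resolve these windows. We instead construct an almost normal operator that distinguishes a state from its time translate. This bounds the return amplitude at complex times, after which Stone's smoothing method [18] applies.

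In summary, after a generic quench the residual fluctuations obey an exact FDT, Eq. (6), at a temperature different from that of the time averages. The first version of the FDT [3–5] is unaffected. The result has three limitations. The perturbation is nonlocal, although its norm vanishes, so we make no claim about a strictly unperturbed or exactly integrable Hamiltonian. The interaction range is finite. Finally, we verify the needed regularity for Fock states, and not for the interacting eigenstates used in Ref. [7]. Parts 2–4 do hold for any $N$-particle state that satisfies (B) and the bound (S3) below.

---

# Supplementary Materials

## Locality and clustering

Throughout, $\beta$, $\theta$, and $t$ range over bounded sets, and $L$ is large. Constants $c,C>0$ and error terms are uniform over these sets. They may depend on $\delta\le1$ unless stated otherwise. The symbol $\varepsilon_m$ denotes a sequence that decays faster than every exponential.

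We use two known results on finite-range chains. Neither requires translation invariance.

*Locality* [19,20]. If $A$ acts on an interval of $\ell$ sites and $z,\zeta$ are bounded complex numbers, then

$$e^{zH+\zeta\hat N}Ae^{-zH-\zeta\hat N}=\sum_{m\ge0}A_m,\qquad\|A_m\|\le C^\ell\varepsilon_m\|A\|, \tag{S1}$$

where $A_m$ acts within distance $m$ of the interval.

*Clustering* (Theorem 1 of Ref. [21]). For bounded $(\beta,\nu)$ and operators whose supports are a distance $d$ apart, the Gibbs state satisfies

$$|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le C\|A\|\|B\|e^{-c\sqrt d}. \tag{S2}$$

The function $\ln\Xi=L\ln(1+e^\nu)+O(|\beta|L)$ is convex in $\nu$. Since $\bar n\in(0,1)$, this implies that $\nu(\beta)$ is bounded. By Eq. (S2), the second and third cumulants of $H$ and $\hat N$ are $O(L)$. Likewise, local expectation values have bounded derivatives in $\beta$ and $\nu$.

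We also have $G_\beta(0)\ge c$. Indeed, for a unitary $U$ on the support of $O$, Eq. (S1) gives $U\rho_\beta U^\dagger\le C\rho_\beta$. Averaging over $U$ shows that $g_\beta(0,0)=\langle\tilde O^2\rangle_\beta\ge c$. By Cauchy–Schwarz, $g_\beta(0,0)^2\le G_\beta(0)\,g_\beta(-\frac12,0)$, and the last factor is bounded by Eq. (S1).

## Return amplitudes

Let $M(z)=\langle\phi|e^{-zH}|\phi\rangle$.

**Lemma 1.** *Under (A), for real $\theta$,*

$$|M(\theta+it)|\le\frac{C\,M(\theta)}{1+Lt^2}. \tag{S3}$$

*For local $A$, $|\gamma|\le\pi$, and $u^2=t^2+\gamma^2$,*

$$\big|{\rm Tr}[\rho_\beta e^{-i(tH+\gamma\hat N)}A]\big|\le\frac{C\|A\|}{(1+Lu^2)^2}. \tag{S4}$$

*Proof.* We may assume that $Lu^2\ge1$, with $\gamma=0$ in the first case. Both bounds follow from one construction.

**The construction.** Let $\Phi$ be a product vector, and let $a_j$ be on-site operators with $\|a_j\|\le2$ and $a_j\Phi=0$. Put $U=e^{-i(tH+\gamma\hat N)}$. Let $W$ be the exponential of a real combination of $H$ and $\hat N$ with bounded coefficients, and set $\psi=W\Phi/\|W\Phi\|$.

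Integrating the equation of motion and using Eq. (S1), we obtain

$$B_j\equiv U^\dagger a_jU=a_j+\sum_{m\ge0}B_j^{(m)},\qquad\|B_j^{(m)}\|\le u\,\varepsilon_m,$$

where $B_j^{(m)}$ acts within distance $m$ of $j$. Let $B_{j,n}$ be this expansion truncated after $m=n$. Suppose that, for a set $X$ of sites and all sufficiently large fixed $n$,

$$\kappa\equiv\sum_{j\in X}\|B_{j,n}\Phi\|^2\ge c\,4^{-n}Lu^2. \tag{S5}$$

Let $p_j$ project onto the factor of $\Phi$ on the sites within distance $n$ of $j$, and set $R_j=p_jB_{j,n}^\dagger$. Then $\|R_j\|\le Cu$ and $R_jB_{j,n}\Phi=\|B_{j,n}\Phi\|^2\Phi$. Define

$$Y=\frac1\kappa\sum_{j\in X}WR_jB_jW^{-1},\qquad Z=\frac1\kappa\sum_{j\in X}WR_j(B_j-B_{j,n})W^{-1}.$$

By construction, $Y\psi=(1+Z)\psi$. Also $YU^\dagger\psi=0$, because $U$ commutes with $W$ and $B_jU^\dagger\Phi=0$. Equations (S1) and (S5) give $\|Z\|\le C4^n\sum_{m>n}C^m\varepsilon_m$. We fix $n$ so that $\|Z\|\le\frac12$. Then $D=(1+Z)^{-1}Y$ satisfies

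$$D\psi=\psi,\qquad DU^\dagger\psi=0.$$

The summands of $Y$ and $Z$ have sizes $C/(Lu)$ and $C/L$, respectively, with superexponential tails. Hence $\|Y\|\le C/u$, and commutators of the types $YY$, $YZ$, and $ZZ$, with or without adjoints, have norms at most $C/(Lu^2)$, $C/(Lu)$, and $C/L$. The Leibniz rule and the identity $[(1+Z)^{-1},B]=-(1+Z)^{-1}[Z,B](1+Z)^{-1}$ now give

$$\lambda\equiv\|[D,D^\dagger]\|\le C/(Lu^2).$$

For every vector $x$, $\|D^\dagger x\|^2\le\|Dx\|^2+\lambda\|x\|^2$. If $Dx=0$, then also $\|DD^\dagger x\|\le\lambda\|x\|$. Applying the first inequality to $x$ and to $D^\dagger x$ yields

$$\|(D^\dagger)^2x\|\le\sqrt2\,\lambda\|x\|. \tag{S6}$$

Therefore
$$|\langle\psi|U|\psi\rangle|=|\langle(D^\dagger)^2U^\dagger\psi|\psi\rangle|\le\sqrt2\,\lambda.$$

**The initial state.** Take $\Phi=\phi$, $W=e^{-\theta H/2}$, $a_j=n_j-n_j^0$, and let $X$ be the whole chain. Then $\|B_j\phi\|^2=|\langle n_j(t)\rangle-n_j^0|$. For large $n$, condition (A) implies Eq. (S5). This proves Eq. (S3).

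**The Gibbs state.** Double each site, and let $\Phi$ be a product of maximally entangled pairs. Take $W=e^{(-\beta H+\nu\hat N)/2}$, with $W$, $U$, and $A$ acting on the first copy. The trace in Eq. (S4) is then $\langle\psi|UA|\psi\rangle$. Set $a_j=x_j\otimes1-1\otimes x_j^{\mathsf T}$, where $x_j$ is either $n_j$ or $b_j$.

For $j$ far from the ends, the one-particle state $|j\rangle$ satisfies

$$\|(n_j(t)-n_j)|j\rangle\|^2=1-|\langle j|e^{-iHt}|j\rangle|^2\ge ct^2. \tag{S7}$$

Indeed, the middle expression is $2J^2t^2+O(t^4)$ at small $t$. Since $v$ is continuous, it also converges uniformly on bounded intervals to $1-\mathcal J_0(2Jt)^2$, where $\mathcal J_0$ is the Bessel function. This limit is positive for $t\ne0$.

In addition, $\|U^\dagger b_jU-b_j\|\ge|1-e^{i\gamma}|-C|t|$. One of the two choices of $x_j$ therefore gives $\|U^\dagger x_jU-x_j\|\ge cu$. An operator $B$ on $2n+1$ sites of the first copy obeys $\|B\Phi\|^2\ge2^{-2n-1}\|B\|^2$. Thus Eq. (S5) holds on any interval of length proportional to $L$ away from the ends.

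Choose two such intervals, at distances of order $L$ from each other and from the support of $A$. They give operators $D_1$ and $D_2$ of norm $O(\sqrt L)$. Operators belonging to different regions, and their adjoints, commute up to $O(e^{-L})$. Up to exponentially small errors,

$$\langle\psi|UA|\psi\rangle=\big\langle(D_2^\dagger)^2(D_1^\dagger)^2U^\dagger\psi\,\big|\,A\psi\big\rangle,$$

and $D_2$ annihilates $(D_1^\dagger)^2U^\dagger\psi$. Two applications of Eq. (S6) prove Eq. (S4). ∎

## Energy distributions

The next lemma is a version of Stone's smoothing argument [18].

**Lemma 2.** *Let $\mu$ be a positive measure, depending on $L$, whose transform $\hat\mu(t)=\int e^{-itE}d\mu$ obeys $|\hat\mu(t)|\le C/(1+Lt^2)$ on every bounded interval. Put $\varpi(E)=\frac1{2\pi}\int_{-1}^1\hat\mu(t)e^{itE}dt$. If $h$ is bounded, piecewise continuous, and compactly supported, then for every $\eta>0$, uniformly in $E$,*

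$$\Big|\int h(E'-E)\,\mu(dE')-\varpi(E)\int h\Big|\le\eta|\varpi(E)|+C_\eta\frac{\ln L}{L}.$$

*Proof.* First consider a function whose Fourier transform is Lipschitz and compactly supported. Fourier inversion bounds the left side by $C\int|t|(1+Lt^2)^{-1}dt$ over a bounded interval, which is $O(\ln L/L)$.

Next, squeeze $h$ between two such functions whose integrals differ by at most $\eta$. To obtain them, approximate $h$ from above and below by continuous functions of compact support. Convolve these with a narrow normalized kernel proportional to $(\sin ax/x)^4$. Then add or subtract a small multiple of $(\sin x/x)^4+[\sin(x+1)/(x+1)]^4$. Positivity of $\mu$ completes the proof. ∎

We use $h_{\theta,k}(x)=e^{\theta x}\mathbf 1_{[k\delta,(k+1)\delta)}(x)$ with fixed $k$. By compactness, the lemma holds uniformly in $\theta$.

**Counting levels.** Let $\Sigma$ be the covariance matrix of $(H,\hat N)/\sqrt L$ in $\rho_\beta$. It is bounded above by clustering. It is bounded below by Eq. (S4), because a characteristic function has modulus at least $1-t^2{\rm Var}/2$. Hence

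$$-E'(\beta)=L(\Sigma_{11}-\Sigma_{12}^2/\Sigma_{22})\asymp L,\qquad\nu'(\beta)=O(1).$$

Since $S'=\beta E'$ and $S\ge0$ for all $\beta$, we also have $S(\beta)\ge cL$ on bounded sets.

Let $\Pi_w$ project onto window $w$ of the $N$-particle sector, and let $d_w={\rm Tr}\,\Pi_w$. Define $\beta_w$ by $E(\beta_w)=w\delta$. We claim that, for bounded $\beta_w$, fixed $k$, and local number-conserving $A$,

$${\rm Tr}[\Pi_{w+k}A]=\frac{e^{S(\beta_w)+\beta_wk\delta}}{L}\left[\frac{\int_0^\delta e^{\beta_wx}dx}{2\pi\sqrt{\det\Sigma}}\,\langle A\rangle_{\beta_w}+o(1)\right]. \tag{S8}$$

By linearity, take $A\ge1$. Weight the joint distribution of $H$ and $\hat N$ in $\rho_\beta$ by $A$, which gives a positive measure. Its moment generating function is a ratio of partition functions, times $\langle A\rangle$ at shifted parameters. After centering and rescaling by $\sqrt L$, the cumulant bounds show that it equals $\langle A\rangle_\beta e^{x\cdot\Sigma x/2}+o(1)$. The central limit theorem therefore holds. It holds uniformly, as one sees by passing to subsequences on which $\beta$, $\Sigma$, and $\langle A\rangle_\beta$ converge.

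Now restrict this measure to $\hat N=N$, multiply it by $\sqrt L$, and call the result $\mu$. Integrating Eq. (S4) over $\gamma$ shows that $\mu$ satisfies Lemma 2. Dominated convergence, again with Eq. (S4), gives

$$\sqrt L\,\varpi(E(\beta))=\frac{\langle A\rangle_\beta}{2\pi\sqrt{\det\Sigma}}+o(1).$$

On the $N$-particle sector, $\rho_\beta=e^{-S(\beta)-\beta[H-E(\beta)]}$. Lemma 2 with $h_{\beta_w,k}$ thus yields Eq. (S8). The same $\gamma$ integral at $t=0$ gives

$$\sum_w{\rm Tr}[\rho_\beta\Pi_w]\le CL^{-1/2}. \tag{S9}$$

**Weights of the initial state.** Define

$$P_w=\langle\phi|\Pi_w|\phi\rangle,\qquad f_w=P_w/d_w,\qquad\mathcal P=\sum_wd_wf_w^2,$$

omitting empty windows. Call $w$ a *bulk* window if $E(\beta_+)\le w\delta\le E(\beta_-)$, and an *edge* window otherwise. There are $O(L)$ windows. Bulk windows have $d_w\ge e^{cL}$, by Eq. (S8).

**Lemma 3.** *We have $L^{-1}\ln\mathcal P\to\Gamma_*$, and $\Gamma(\beta)\le\Gamma_*$ for all real $\beta$. The total weight of the edge windows obeys $P_{\rm edge}^2\le e^{-cL}\mathcal P$. The probability measure $m$ that gives each bulk $\beta_w$ a weight proportional to $d_wf_w^2$ concentrates on $\mathcal M$. Finally, for every fixed $k$,*

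$$\sum_{w\ \rm bulk}d_w\big(f_{w+k}-e^{-\beta_wk\delta/2}f_w\big)^2=o(\mathcal P). \tag{S10}$$

*Proof.* Within a window, $\rho_\beta$ varies by a bounded factor. Cauchy–Schwarz and Eq. (S9) give

$$Q(\beta)\le C\Big[\sum_wP_w\sqrt{{\rm Tr}(\rho_\beta\Pi_w)/d_w}\Big]^2\le CL^{-1/2}\,\mathcal P. \tag{S11}$$

We will also use the identity $M(\beta/2)^2e^{\beta E(\beta)}=Q(\beta)e^{S(\beta)}$. With Chernoff's inequality, it gives $P_{\rm edge}^2\le C\sum_\pm Q(\beta_\pm)e^{S(\beta_\pm)}$. By (B) and Eq. (S11), this is at most $e^{-cL}\mathcal P$. The edge windows contribute at most $P_{\rm edge}^2$ to $\mathcal P$.

For a bulk window, put $\theta=\beta_w/2$. Let $\mu$ be the energy distribution of $\phi$ reweighted by $e^{-\theta E}/M(\theta)$. By Eq. (S3), Lemma 2 applies, and $|\varpi|\le CL^{-1/2}$. Taking $h=h_{\theta,k}$ gives

$$\frac{P_{w+k}}{\sqrt{Q(\beta_w)e^{S(\beta_w)}}}=\varpi(w\delta)\Big[e^{\theta k\delta}\int_0^\delta e^{\theta x}dx+O(\eta)\Big]+O_\eta\Big(\frac{\ln L}{L}\Big). \tag{S12}$$

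By Eq. (S8), $d_w\asymp e^{S(\beta_w)}/L$. Setting $k=0$, we find $d_wf_w^2\le CQ(\beta_w)$. Together with Eq. (S11), this proves the statements about $\mathcal P$, $\Gamma$, and $m$.

For small $\eta$, eliminate $\varpi$ between Eq. (S12) and its $k=0$ case. Since $d_{w+k}/d_w=e^{\beta_wk\delta}+o(1)$, we obtain

$$d_w\big(f_{w+k}-e^{-\beta_wk\delta/2}f_w\big)^2\le[C\eta^2+o(1)]\,d_wf_w^2+C_\eta\,Q(\beta_w)\frac{\ln^2L}{L}.$$

By Eq. (S11), the last terms sum to $O(\mathcal P\ln^2L/\sqrt L)$. As $\eta$ is arbitrary, Eq. (S10) follows. ∎

## Time fluctuations

Take $\|O\|\le1$. Let $F_{ww'}$ be the part of $F(0)$ with $\alpha$ in window $w$ and $\alpha'$ in window $w'$. Its nonrandom counterpart is

$$\bar F_{ww'}=f_wf_{w'}\Big[{\rm Tr}(\Pi_wO\Pi_{w'}O)-\mathbf 1_{w=w'}\frac{({\rm Tr}\,\Pi_wO)^2}{d_w}\Big].$$

**Lemma 4.** $\mathbb E\sum_{w,w'}|F_{ww'}-\bar F_{ww'}|\le e^{-cL}\mathcal P.$

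*Proof.* Let $\rho_{\rm diag}=\sum_\alpha|c_\alpha|^2|\alpha\rangle\langle\alpha|$. Then $\mathbb E\,{\rm Tr}\rho_{\rm diag}^2\le2\mathcal P$, and the edge part of $\rho_{\rm diag}$ has Hilbert–Schmidt norm at most $P_{\rm edge}$. By Cauchy–Schwarz, the terms of $F$ involving an edge window have total mean at most $CP_{\rm edge}\sqrt{\mathcal P}$. The same bound holds for $\bar F$. By Lemma 3, we need only consider bulk windows.

In each window with $P_w>0$, draw a Haar unitary $U_0$ and an independent uniform unit vector $x$. Let $U_1$ be a unitary, depending only on $U_0x$, that maps $U_0x$ to $\Pi_w\phi/\sqrt{P_w}$ and is the identity on the orthogonal complement of these two vectors. The law of $U_1U_0$ is invariant under right multiplication, so it is Haar. We use its columns as the perturbed eigenvectors.

With this choice, $|c_\alpha|^2=f_w\xi_\alpha$, where $\xi_\alpha=d_w|x_\alpha|^2$. The $(w,w')$ block of $O$ becomes $O^0+O^1$. Here $O^0$ is the block in the bases $U_0$, and it is independent of the $\xi_\alpha$. The correction $O^1$ has rank at most four and norm at most two.

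Put $d=\min(d_w,d_{w'})$. The matrix $|O^0_{\alpha\alpha'}|^2$ has row and column sums at most one, and total sum at most $d$. We simplify $\sum_{\alpha\neq\alpha'}\xi_\alpha\xi_{\alpha'}|O_{\alpha\alpha'}|^2$ in three steps.

- Dropping $O^1$ costs at most $C\sqrt d\,\max\xi_\alpha^2$. Since $\Pr(\xi_\alpha>y)\le e^{-y/2}$ and $d_w\le2^L$, the mean cost is $O(L^2\sqrt d)$.
- Replacing $\xi_\alpha\xi_{\alpha'}$ by one has mean square cost $O(d)$. Indeed, products of up to four $\xi$'s have bounded means, equal to $1+O(1/d)$ when the indices are distinct. Pairs of terms that share an index have total weight $O(d)$, and the other pairs contribute $O(d^2/d)$.
- For $w=w'$, the omitted sum $\sum_\alpha|O^0_{\alpha\alpha}|^2$ exceeds $({\rm Tr}\,\Pi_wO)^2/d_w$ by a nonnegative quantity of mean at most one. This is because each diagonal element has variance at most $1/(d_w+1)$.

Using $f_w\le\sqrt{\mathcal P/d_w}$, we conclude that

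$$\mathbb E|F_{ww'}-\bar F_{ww'}|\le CL^2f_wf_{w'}\sqrt d\le CL^2\mathcal P/\sqrt{\max(d_w,d_{w'})}.$$

Summing over the $O(L^2)$ pairs of bulk windows proves the lemma. ∎

Replacing each frequency in Eq. (2) by $(w-w')\delta$ changes $F(t)$ by at most $\delta|t|F(0)$. It therefore remains to evaluate

$$\bar F(t)=\sum_{w,w'}\bar F_{ww'}e^{i(w-w')\delta t}.$$

We expand its first term in the eigenbasis of the unperturbed $H$, with $\omega=E_{\alpha'}-E_\alpha$.

Insert a cutoff $\chi(\omega/\Omega)$, where $\chi$ is smooth, even, and compactly supported, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Since $2f_wf_{w'}\le f_w^2+f_{w'}^2$, the error is at most $\mathcal P\|[H,O]\|^2/\Omega^2$.

Only finitely many $k=w'-w$ remain. By Lemma 3 and Cauchy–Schwarz, we can drop the edge windows and replace $f_{w+k}$ by $e^{-\beta_wk\delta/2}f_w$, at a cost $o(\mathcal P)$. Replacing $k\delta$ by $\omega$ in the exponentials costs at most $C_\Omega\delta\,\mathcal P$, with $C_\Omega$ independent of $\delta$. The first term of $\bar F(t)$ becomes

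$$\sum_{w\ \rm bulk}f_w^2\,{\rm Tr}[\Pi_wA_{\beta_w}],\qquad A_\beta=O\int h(t')\,O(t')\,dt',$$

where $h$ is the Schwartz function defined by $\int h(t')e^{i\omega t'}dt'=\chi(\omega/\Omega)e^{-\beta\omega/2-i\omega t}$.

By Eq. (S1), $A_\beta$ is uniformly approximated in norm by local number-conserving operators. Equation (S8) then gives ${\rm Tr}[\Pi_wA_{\beta_w}]/d_w=\langle A_{\beta_w}\rangle_{\beta_w}+o(1)$. The cutoff estimate, now applied to $\rho_\beta$, gives

$$\langle A_\beta\rangle_\beta=G_\beta(t)+\langle O\rangle_\beta^2+O(\Omega^{-2}).$$

By Eq. (S8), the second term of $\bar F$ cancels $\langle O\rangle_\beta^2$. Thus, with probability tending to one,

$$\sup_{|t|\le t_0}\Big|\frac{F(t)}{\mathcal P}-\int G_\beta(t)\,m(d\beta)\Big|\le\frac{C}{\Omega^2}+C_\Omega\delta+o(1), \tag{S13}$$

where $C$ and $C_\Omega$ are independent of $\delta$. We let $L\to\infty$, then $\delta\to0$, and then $\Omega\to\infty$.

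The approximation by local operators also shows that $G_\beta(t)$ is equicontinuous in $\beta$. Since $G_\beta(0)\ge c$, Eq. (S13) and Lemma 3 prove part 3 of the Theorem and the first statement of part 2.

## Thermalization

The energy variance of a Fock state is at most $J^2L$. The weights $P_w$ therefore concentrate on windows with $\beta_w\to\beta_0$. In each such window, Cauchy–Schwarz gives

$$\mathbb E\Big|\sum_{\alpha\in w}|c_\alpha|^2\Big(O_{\alpha\alpha}-\frac{{\rm Tr}\,\Pi_wO}{d_w}\Big)\Big|\le P_w\sqrt{2/d_w}.$$

Together with Eq. (S8), this proves part 1.

To compare the two temperatures, put $E_\phi(\theta)=-M'(\theta)/M(\theta)$, so that $E_\phi(0)=E_{\rm tot}$. The quantity $-E_\phi'(\theta)$ is the variance of the reweighted energy distribution. By Eq. (S3), it is at least $cL$. Differentiating $Q$ gives

$$\frac{d\ln Q}{d\beta}=[E(\beta)-E_{\rm tot}]+[E_{\rm tot}-E_\phi(\beta/2)].$$

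For $\beta\ge0$, the second bracket is at least $cL\beta/2$. Up to $o(L)$, the first is at least $cL(\beta_0-\beta)$ for $\beta\le\beta_0$, and at least $-CL(\beta-\beta_0)$ for $\beta\ge\beta_0$.

It follows that $\Gamma$ is strictly increasing on $[0,\beta_0+\eta]$ for some $\eta>0$. Since $\Gamma\le\Gamma_*$ everywhere, part 4 follows. Finally, Jensen's inequality gives $\ln Q(\beta_0)\ge\langle\phi|\ln\rho_{\beta_0}|\phi\rangle=-S(\beta_0)+o(L)$. Hence $\Gamma_*>\Gamma(\beta_0)\ge-s(\beta_0)$, which completes the proof of the Theorem. ∎

## Explicit quenches

We now prove the Corollary. Let $\beta_{\rm cl}>0$ be the inverse temperature of the classical lattice gas from which $\phi$ is drawn. By the transfer-matrix method, its Gibbs measure is ergodic and gives every finite pattern positive probability. Its energy density $e_{\rm cl}(\beta)$ at fixed filling is smooth, and it is strictly decreasing because $V_1\ne0$. Typical configurations have $E_{\rm tot}/L\to e_0=e_{\rm cl}(\beta_{\rm cl})$.

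**Condition (A).** Consider a particle at site $j$, far from the ends, with $\ell$ empty sites on each side. Equations (S1) and (S7) give

$$\|(n_j(t)-n_j)\phi\|\ge c|t|-2|t|\sum_{m>\ell}\varepsilon_m.$$

For large fixed $\ell$, this is at least $c|t|/2$. Such sites have positive density, so (A) holds for every $J\ne0$.

**Condition (B).** Expand $M(\theta)$ in a Dyson series in the hopping. There are at most $L^k$ sequences of $k$ hops, and along each the classical energy changes by at most $Ck$. With Jensen's inequality for the lower bound, this gives

$$0\le\ln M(\theta)+\theta E_{\rm tot}\le L|\theta J|e^{C|\theta|}.$$

The function $p(\beta)=\lim L^{-1}\min_\nu(\ln\Xi-\nu N)$ is convex and differs from its classical value $p_{\rm cl}$ by $O(|\beta J|)$. Its derivative therefore converges as $J\to0$. In that limit, $\beta_0\to\beta_{\rm cl}$ and, locally uniformly,

$$\Gamma(\beta)\to-\beta e_0-p_{\rm cl}(\beta),\qquad\Gamma(\beta)+s(\beta)\to\beta\,[e_{\rm cl}(\beta)-e_0].$$

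The first limit has a unique maximum at $\beta_{\rm cl}$, where it is at least $-\ln2$. The second tends to $-\infty$ as $\beta\to\pm\infty$. We choose $\beta_-<0$ and $\beta_+>\beta_{\rm cl}$ where it is below $-1$.

For small $J$, condition (B) then holds and $\mathcal M$ lies near $\beta_{\rm cl}>0$. Part 4 of the Theorem gives $\mathcal M\subset(\beta_0,\infty)$.

**Failure of the relation at temperature $T$.** We work near the center of the chain, where thermal averages converge to those of the unique infinite-volume Gibbs state [19]. Let $A_j$ be the energy density, or the energy density plus $n_j$, chosen so that $[H,A_j]\ne0$. Its mean $a_\beta$ is strictly decreasing in $\beta$. Below, $g_\beta$ and $G_\beta$ refer to $A_j$.

Consider the observables $O=(A_j-x)(A_{j+\ell}-x)$, with real $x$. By Eqs. (S1) and (S2), as $\ell\to\infty$ their correlation function (3) tends to $g_\beta^2+2(a_\beta-x)^2g_\beta$.

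Suppose that $C_{\rm Fluc}-C_{\rm Diss}(\,\cdot\,;\beta_0)\to0$ for all these observables. Let $m$ now denote a limit point of the measures in the Theorem, so that it is supported on $\mathcal M$. Then, for all real $x$,

$$\frac{\int[G_\beta(t)^2+2(a_\beta-x)^2G_\beta(t)]\,dm}{\int[G_\beta(0)^2+2(a_\beta-x)^2G_\beta(0)]\,dm}=\frac{k_2(t)+2(a_{\beta_0}-x)^2k_1(t)}{k_2(0)+2(a_{\beta_0}-x)^2k_1(0)}, \tag{S14}$$

where $k_i(t)=\int_0^1g_{\beta_0}(s,t)^i\,ds$ is even in $t$.

The function $y(s)=g_{\beta_0}(s,0)$ is convex and symmetric about $\frac12$. It has $y'(1)>0$, because $[H,A_j]\ne0$. Since $g_{\beta_0}$ depends only on $\beta_0s+it$, we find

$$-k_1''(0)=\frac{2y'(1)}{\beta_0^2},\qquad-k_2''(0)=\frac{4y(1)y'(1)}{\beta_0^2},\qquad k_2(0)\le y(1)k_1(0).$$

Thus $k_2(t)/k_2(0)<k_1(t)/k_1(0)$ for small $t\ne0$. The right side of Eq. (S14) is then a nonconstant rational function of $x$, whose poles have real part $a_{\beta_0}$.

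Any pole of the left side has real part $\int a_\beta G_\beta(0)\,dm\big/\int G_\beta(0)\,dm$. This is strictly smaller than $a_{\beta_0}$, because $\mathcal M\subset(\beta_0,\infty)$. We have reached a contradiction. The same argument with $k_i=G_{\beta_0}^{\,i}$ proves the last statement of the Corollary. ∎
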